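# Simultaneous Selective Inference after Black-box Selection

Claude

*Autonomous unpublished manuscript*

## Abstract

Conditional selective inference usually treats one parameter at a time and conditions on the statistics for all the others. With $k$ parameters, the widest of the resulting intervals can have length of order $k$, even when the selection event has constant probability. We show that this loss can be avoided for every selection rule. In the Gaussian model, finitely many reruns of the rule give simultaneous intervals for any family of contrasts, with finite-sample coverage conditional on the selected outcome. Their typical half-width is $O(w/p)$, where $w$ is the order of the half-width without selection and $p$ is the selection probability. No randomization, holdout sample or regularity of the rule is needed, and the rate is optimal for the coordinates of the mean. A second procedure uses polynomially many reruns and loses a factor $\log^2k$. It extends to i.i.d. data from an unknown distribution with a holdout of only $\sqrt n$ observations. In contrast, an event of constant probability can raise the error in estimating the squared norm of the mean from $\sqrt d$ to $d$.

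## 1 Introduction

When the data determine which analysis is reported, ordinary confidence statements need not hold among the analyses that get reported. Conditional selective inference asks for coverage given the outcome of the selection (Fithian et al., 2014; see Neufeld et al., 2026, for a review).

Exact methods exist when the selection event can be described explicitly, as for the lasso (Lee et al., 2016). They fix a contrast, condition on the part of the data orthogonal to it, and restrict a Gaussian law to the resulting slice of the event. Slices can also be explored by rerunning the algorithm (Gao et al., 2024). The intervals can be very long (Kivaranovic and Leeb, 2021), and the usual remedy is to randomize the selection (Tian and Taylor, 2018). For algorithms with no explicit description, Liu, Markovic-Voronov and Taylor (2022) learn the selection probability from bootstrap reruns. Their guarantee is asymptotic and concerns one parameter. It assumes a Lipschitz selection probability that is learned accurately. Later black-box methods learn a transport map (Liu and Panigrahi, 2025) or assume that the selection stabilizes with the sample size (Gunsilius et al., 2026).

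Much less is known about covering many parameters at once. Olshen (1973) showed that Scheffé's intervals can undercover when they are reported only after a significant $F$-test. Corrections exist for particular screening tests (Heller et al., 2019; McGough et al., 2025). The simultaneous methods of Berk et al. (2013) and Zrnic and Fithian (2024) give unconditional coverage, and the latter authors remark that it is unclear how to cover a set of targets tightly under conditioning.

The aim of this paper is to determine what simultaneous conditional inference costs after an arbitrary rule. The starting point is elementary. Suppose that the rule selects the same outcome on the data $X$ and on a perturbed copy $Y$. Then any mean under which $Y$ is much more likely than $X$ can be rejected, without knowing the probability of selection. The difficulty is to find suitable copies for *every* distant mean at once. Perturbations along one contrast do not suffice. We show that perturbations along two contrasts do.

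The paper is organized as follows. Section 2 states the problem and shows how slices fail. Section 3 describes the two procedures. Section 4 contains the main result, Theorem 1: simultaneous conditional inference has the same dependence on dimension and multiplicity as unconditional inference, for every rule and every norm. It also gives the guarantee for the polynomial procedure and the lower bounds. Section 5 gives applications, including the distribution-free one. All proofs are in the appendix.

## 2 Problem formulation

Let $X\sim N(\mu,I_d)$ with $\mu\in\mathbb R^d$ unknown. A known covariance reduces to this case by whitening. The rule $S$ is a measurable map from $\mathbb R^d$ to a countable set, and we can evaluate it at any point. For the observed outcome $M$, write
$$E=\{x:S(x)=M\},\qquad p=P_\mu(X\in E).$$
If the rule is randomized, all reruns reuse its seed.

The targets are the contrasts $\langle v,\mu\rangle$ for $v$ in a set $V=\{v_1,\dots,v_k\}$, which may depend on $M$. We assume $V=-V$ and $\max_{v\in V}|v|=1$, where $|\cdot|$ is the Euclidean norm. Put
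$$\|z\|=\max_{v\in V}\langle v,z\rangle,\qquad w=\mathbb E\|Z\|,\qquad Z\sim N(0,I_d).$$
Without selection, simultaneous intervals at a fixed level have half-width of order $w$. Any norm, suitably scaled, is within a factor two of a norm of this form, so taking $V$ finite loses only a constant.

A confidence region is *conditionally valid* if it contains $\mu$ with probability at least $1-\alpha$ given $X\in E$, for every $\mu$, however small $p$ is. Our regions are balls $\{\mu:\|X-\mu\|\le\widehat R\}$. Equivalently, they are the simultaneous intervals $\langle v,X\rangle\pm\widehat R$.

### 2.1 A first example

Suppose that a study is flagged when one of its $d$ estimates is very close to zero:
$$E=\{x:\min_j|x_j|\le 1/(8d)\}.$$

**Proposition 1.** *Here $P_0(E)\ge0.09$. Suppose that, for each $j$, the interval $I_j$ has coverage $1-\alpha$ for $\mu_j$ conditional on $E$ and on the other coordinates $X_{-j}$. Then under $\mu=0$ and given $E$, some $I_j$ has length at least $2d$ with probability at least $0.9(1-3\alpha)$.*

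This failure occurs before any Bonferroni correction. Theorem 1 will give half-width $O(\sqrt{\log d})$ for all coordinates simultaneously.

### 2.2 Condition less

In the example, one coordinate is trapped in a short window once the others are fixed. It is no longer trapped if a second coordinate may move into the window as the first moves out. We therefore condition on $E$ alone and consider perturbations
$$x\ \longrightarrow\ z=x-tv\ \longrightarrow\ y=z+t'v',\qquad v,v'\in V.$$
We call $z$ a *hub*. It need not lie in $E$. If $v$ is a direction in which $x-\mu$ is largest and $t'<t$, the first step gains more likelihood than the second can lose.

## 3 Rerunning the selection algorithm

### 3.1 Routing

Fix an integer $L\ge1$ and set
$$\rho=\frac1{8w},\qquad h=\frac\rho L,\qquad b=\Big\lceil\frac{20}\alpha\Big\rceil .$$

**Algorithm 1.** For each level $a=1,\dots,L$ in turn, and within it for $j=1,\dots,k$, perform the following round simultaneously for all $y\in E$.

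> If $y$ has not yet been routed at level $a$, and the hub $y-ahv_j$ has so far received fewer than $b$ routes over all levels, route $y$ to that hub and set $r_a(y)=v_j$.

Call $x\in E$ *certified* if it is left unrouted at $L/2$ or more levels. Report $\widehat R=6wL$ if $X$ is certified, and $\widehat R=\infty$ otherwise.

This is a greedy matching with capacities. Although it is defined on all of $E$, the status of $X$ depends on only finitely many values of $S$.

A point is unrouted only if all its hubs are already full, which means that it has selected neighbors in every direction. This gives coverage. Hubs have bounded capacity and total Gaussian mass one, so few points can be routed at many levels. This controls the width.

### 3.2 A version with polynomially many reruns

The second procedure uses every pair of moves and no matching. We state it for a general model, in which $X$ is the input of the rule and auxiliary data may be available. Let $k\ge2$, and index moves by $i=(j,a)$ with $1\le j\le k$ and $L<a\le2L$. Each move has a hub $H_i$, generated from the data, and a known Markov kernel $K_i$ that takes hubs back to inputs of the rule.

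**Assumption 1.** For each distribution in the model there are a probability measure $Q$, positive functions $\ell_i$ and a random vector $g^*\in\mathbb R^k$ such that:

1. $(H_i,X)$ has joint law $\ell_i(z)\,Q(dz)\,K_i(z,dx)$;
2. $|\log\ell_{i'}(H_i)+a'g^*_{j'}|\le2$ almost surely, for all $i$ and $i'=(j',a')$;
3. $\int\max_i\ell_i\,dQ\le2$.

The vector $g^*$ is the rescaled estimation error. Section 5 verifies the assumption in two models. Put
$$\nu=\lceil3kL\log(kL)\rceil,\qquad B=(kL)^2\nu,\qquad T=\log(B/\alpha)+4.$$

**Algorithm 2.** For each ordered pair $(i,i')$, rerun $S$ on $\nu$ independent draws from $K_{i'}(H_i,\cdot)$. Call the pair *reselected* if some draw returns $M$. Output the polyhedron and the number
$$G=\{g\in\mathbb R^k:\ ag_j-a'g_{j'}\le T\text{ for every reselected pair}\},\qquad \widehat r=\sup_{g\in G}\max_jg_j .$$

The number $\widehat r$ is found by solving $k$ linear programs. The forward and backward steps follow the Monte Carlo tests of Besag and Clifford (1989). Rejecting by Markov's inequality for a likelihood ratio is also standard (see Wasserman et al., 2020). What needs proof is that $G$ is small.

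## 4 Theoretical analysis

Let $D(x)$ be the number of distinct values among $S(x+ahv)$ for $0\le a\le L$ and $v\in V$. Put $\bar D=(\mathbb E_\mu D(X)^2)^{1/2}$. Whatever $L$ is, $D(x)$ counts only outcomes that can be reached by moving at most $1/(8w)$ along one contrast.

**Theorem 1.** *For every rule $S$, Algorithm 1 makes at most $3^{kL}$ reruns. For every $\mu$ and every outcome with $p>0$:*

*(a) $P_\mu(\|X-\mu\|\le\widehat R\mid X\in E)\ge1-\alpha$.*

*(b) $P_\mu(\widehat R>6wL\mid X\in E)\le 50/(\alpha Lp)$.*

*(c) If $V$ is the same for all outcomes, then $P_\mu(\widehat R>6wL)\le50\bar D/(\alpha L)$.*

For example, take $L=\lceil50/(\alpha\delta p_0)\rceil$. Whenever $p\ge p_0$, with conditional probability at least $1-\delta$,
$$\widehat R\le\frac{306\,w}{\alpha\delta p_0}.$$
Coverage does not require $p\ge p_0$. To avoid choosing $p_0$, run the algorithm with $L=2^i$ and error level $\alpha/(i(i+1))$ for $i=1,2,\dots$, and stop at the first certificate. This costs a factor of order $\log^2(2/(\alpha\delta p))$. Part (c) is informative even when every outcome is exponentially rare, provided few outcomes are within reach of the data.

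**Theorem 2.** *Under Assumption 1, let $r=T(1+4\log k)$. For every rule and every outcome with $p>0$, Algorithm 2 satisfies*
$$P(g^*\in G\mid X\in E)\ge1-\alpha,\qquad P(\widehat r>r\mid X\in E)\le\frac{27}{Lp}.$$

The next theorem concerns the Gaussian model. It applies to all procedures, including randomized ones that know the rule completely.

**Theorem 3.**

*(a) Let $d\ge3$ and $p_0\le10^{-3}$. There is an event with $P_0(E)\ge p_0$ for which every conditionally valid region has sup-norm diameter at least $\sqrt{\log d}/(750p_0)$, with probability at least $1-3\alpha$ under $P_0(\cdot\mid E)$.*

*(b) For every $V$ and every $R\ge w$, there is a rule with $D\le3R/w$ everywhere for which every conditionally valid region has $\|\cdot\|$-diameter at least $R$, with probability at least $1-3\alpha$ under $P_0$.*

*(c) Let $\alpha\le1/10$ and let $d$ be large. There is an event $E$ such that, for every conditionally valid interval for $|\mu|^2$, some $\mu_0$ with $|\mu_0|^2\le2d$ and $P_{\mu_0}(E)\ge10^{-5}$ makes its length at least $2d$ with conditional probability at least $1/2$.*

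At fixed $\alpha$ and $\delta$, parts (a) and (b) show that the rate $w/p$ is sharp for the sup-norm and that the rate $w\bar D$ is sharp for every norm.

Part (c) shows that conditioning on a likely event is not harmless in general. Without selection, $|X|^2-d$ estimates $|\mu|^2$ with error $O(\sqrt d)$ on $\{|\mu|^2\le2d\}$. After selection, the error $O(d)$ implied by Theorem 1 and the triangle inequality cannot be improved.

## 5 Applications

### 5.1 Classical simultaneous intervals after screening

For all contrasts, $w\asymp\sqrt d$, and Theorem 1 is a conditional version of Scheffé's method after any screening rule. For $k$ contrasts, $w\le\sqrt{2\log k}$, which is the Bonferroni rate. If $V$ consists of the contrasts of Berk et al. (2013), an analyst may choose a regression submodel in any way after the black-box step and retain conditional coverage. More generally, any conclusion that follows deterministically from $\|X-\mu\|\le\widehat R$ holds with conditional probability at least $1-\alpha$.

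Rules with at most $K$ outcomes have $\bar D\le K$. Examples are drop-the-losers designs with $K$ arms and repeated significance tests with $K-1$ looks. For the Benjamini–Hochberg procedure or the knockoff filter, one may condition on the selection of a specified variable, in which case $p$ is its selection probability.

### 5.2 Gaussian data with polynomially many reruns

Let $h=1/(16wL)$ and $H_{(j,a)}=X-ahv_j$, and let $K_{(j,a)}(z,\cdot)$ be the point mass at $z+ahv_j$.

**Corollary 1.** *The radius $\widehat R=\widehat r/h$ is conditionally valid and requires $(kL)^2$ distinct reruns. With conditional probability at least $1-27/(Lp)$, it is at most $16wLr$.*

At fixed $\alpha$, $\delta$ and $p$, this gives radius $O(w\log^2k)$ from $O(k^2)$ reruns.

### 5.3 Independent observations from an unknown distribution

Let the rule see $n$ i.i.d. observations from an arbitrary distribution $P$, and let $m$ further observations be held out. Let $f_1,\dots,f_k$ take values in $[0,1]$ and be closed under $f\mapsto1-f$. They may depend on $M$. Write $P_nf_j$ for their means on the $n$ observations.

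**Corollary 2.** *There is a procedure with at most $B$ reruns whose intervals $P_nf_j\pm\widehat R$ cover all the means $Pf_j$ with probability at least $1-\alpha$ given $M$, for every $P$ and every rule. With conditional probability at least $1-28/(Lp)$,*
$$\widehat R\le64Lr\left(\frac1m+\sqrt{\frac{\log k}n}\right).$$

A move adds holdout points biased toward large values of $f_j$, then deletes points biased toward large values of $f_{j'}$. At fixed $\alpha$, $\delta$ and $p$, a holdout of size $\sqrt n$ gives half-width $O(n^{-1/2}\log^{5/2}k)$. Sample splitting with that holdout gives $n^{-1/4}\sqrt{\log k}$. The scale $\sqrt n$ for adding points also appears in sample amplification (Axelrod et al., 2020).

## 6 Conclusion

After an arbitrary selection rule, conditional inference on many Gaussian contrasts has the same multiplicity cost as unconditional inference. The additional price is the inverse selection probability, or the number of nearby outcomes, and this price is necessary in the worst case.

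The results concern rates. The constants are large, and no simulations are reported. The optimal rate is attained with exponentially many reruns, and we do not know whether polynomially many suffice. We also do not claim that Corollary 2 is optimal. It is natural to ask whether its logarithms can be replaced by the Rademacher complexity of the class.

## Appendix A. Proofs

Throughout, $\varphi$ is the standard Gaussian density and $\varphi_\mu=\varphi(\cdot-\mu)$. Since $V$ contains a unit vector, $w\ge\sqrt{2/\pi}$, and hence $\rho^2\le\pi/128$. Since $\|\cdot\|$ is 1-Lipschitz, Gaussian concentration gives
$$\mathbb E e^{\lambda\|Z\|}\le e^{\lambda w+\lambda^2/2}\qquad(\lambda\ge0).\tag{1}$$

### A.1 Proof of Theorem 1

Fix $M$ and $\mu$. The routing has two properties.

- **(R1)** Each hub receives at most $b$ routes. Indeed, the map $y\mapsto y-ahv_j$ is injective, so a hub gains at most one route per round.
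- **(R2)** If $x\in E$ is unrouted at level $a$, then every hub $x-ahv$ has received $b$ routes from levels $a'\le a$.

Whether $y$ is routed in a given round depends on $1_E(y)$ and on the result of each earlier round at no more than two translates of $y$. By induction, round number $s$ requires at most $3^{s-1}$ values of $1_E$, at fixed offsets from $y$. This proves measurability and the bound on the number of reruns.

The following lemma chooses a direction toward $\mu$ without sending too much mass to one hub. Its last part is a form of the Wills functional bound (Vitale, 1996).

**Lemma 1.** *There are measurable functions $s_v:\mathbb R^d\to[0,1]$, $v\in V$, such that:*

1. *$\sum_vs_v(x)\ge1/2$;*
2. *$s_v(x)>0$ implies $\langle v,x-\mu\rangle\ge\|x-\mu\|-4w$;*
3. *$\sum_vs_v(z+tv)\le e^{2w\rho+\rho^2/2}$ for all $z$ and all $0\le t\le\rho$.*

*Proof.* Let $v^*(u)$ maximize $\langle v,u\rangle$ over $V$, with ties broken in a fixed order. For $\xi\sim N(0,I_d)$, set
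$$s_v(x)=P\big(v^*(x-\mu+\xi)=v,\ \|\xi\|\le2w\big).$$
Part 1 is Markov's inequality. On the displayed event, $\langle v,x-\mu\rangle\ge\|x-\mu\|-2\|\xi\|$, which gives part 2.

For part 3, substitute $\eta=\xi+tv$. When $\|\xi\|\le2w$,
$$\varphi(\xi)=\varphi(\eta)\,e^{t\langle v,\xi\rangle+t^2|v|^2/2}\le\varphi(\eta)\,e^{2w\rho+\rho^2/2}.$$
Therefore $s_v(z+tv)\le e^{2w\rho+\rho^2/2}P(v^*(z-\mu+Z)=v)$. These probabilities sum to one over $v$. ∎

**Part (a).** Let $A$ be the set of certified $x\in E$ with $\|x-\mu\|>6wL$. For $1\le a'\le a\le L$ and $v,v'\in V$, write $y=x-ahv+a'hv'$, and define
$$F(x)=\sum_{a=1}^L\sum_v s_v(x)\sum_{a'\le a}\sum_{v'}2^{-(a-a')}\,1\{r_{a'}(y)=v'\}\,\varphi_\mu(y).$$
We bound $F$ from below on $A$ and bound its integral from above.

Let $x\in A$ and $s_v(x)>0$. Since $h\|x-\mu\|>3/4>\log2$, Lemma 1 gives
$$\begin{aligned}\log\frac{\varphi_\mu(y)}{\varphi_\mu(x)}&=ah\langle v,x-\mu\rangle-a'h\langle v',x-\mu\rangle-\tfrac12|ahv-a'hv'|^2\\&\ge(a-a')\log2-4w\rho-2\rho^2.\end{aligned}$$
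There are at least $L/2$ levels $a$ at which $x$ is unrouted. For each such level and each $v$, (R2) supplies $b$ pairs $(a',v')$ whose indicator equals one. Hence
$$F(x)\ge\frac{Lb}4\,e^{-4w\rho-2\rho^2}\varphi_\mu(x)\qquad(x\in A).\tag{2}$$

Next, change variables from $x$ to $y$ in each term of $\int F$:
$$\int F=\sum_{a',v'}\int1\{r_{a'}(y)=v'\}\,\varphi_\mu(y)\sum_{a\ge a'}2^{-(a-a')}\sum_vs_v\big(y-a'hv'+ahv\big)\,dy.$$
Apply part 3 of Lemma 1 with $z=y-a'hv'$. Only points of $E$ are routed, and each is routed at most once per level. Therefore
$$\int F\le2L\,e^{2w\rho+\rho^2/2}\,p.\tag{3}$$
Combining (2) and (3),
$$\frac{P_\mu(A)}p\le\frac8b\,e^{6w\rho+5\rho^2/2}\le\frac{19}b\le\alpha .$$

**Parts (b) and (c).** Let $E^+$ be the set of $z$ such that $z+ahv\in E$ for some $1\le a\le L$ and $v\in V$. An uncertified point is routed at more than $L/2$ levels. Also $\varphi_\mu(z+ahv)\le\varphi_\mu(z)e^{\rho\|z-\mu\|}$. By (R1),
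$$\begin{aligned}P_\mu(X\in E,\ \widehat R=\infty)&\le\frac2L\sum_{a,v}\int1\{r_a(z+ahv)=v\}\,\varphi_\mu(z+ahv)\,dz\\&\le\frac{2b}L\,\mathbb E_\mu\big[e^{\rho\|X-\mu\|}1\{X\in E^+\}\big].\end{aligned}\tag{4}$$
We have $b\le21/\alpha$, and by (1) the last expectation is at most $1.15$. This proves (b).

A point $x$ belongs to $E^+$ for at most $D(x)$ outcomes. Sum (4) over the outcomes and apply Cauchy–Schwarz. By (1), $(\mathbb Ee^{2\rho\|Z\|})^{1/2}\le1.17$, which proves (c).

For a randomized rule, these inequalities for joint probabilities hold for each seed and can be averaged over the seed. ∎

### A.2 Proof of Theorem 2

Fix $M$. Define the hubs and draws using the moves associated with $M$, whether or not $X\in E$.

**Coverage.** Let $Y$ be a draw from $K_{i'}(H_i,\cdot)$, and put $\Lambda=\ell_{i'}(H_i)/\ell_i(H_i)$. Part 1 of Assumption 1, used for both $i$ and $i'$, gives
$$\mathbb E\big[\Lambda\,1\{Y\in E\}\big]=\int\ell_{i'}(z)K_{i'}(z,E)\,Q(dz)=p.$$
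If $ag^*_j-a'g^*_{j'}>T$, then $\Lambda>B/\alpha$ by part 2. By Markov's inequality, a given draw lands in $E$ and produces a constraint violated by $g^*$ with probability at most $\alpha p/B$. Summing over the $B$ draws and dividing by $p$ proves coverage.

**Width.** Call $i$ *heavy* at $z$ if $K_i(z,E)\ge1/(kL)$, and *light* otherwise. Let $N_a(z)$ be the number of heavy moves of level $a$. Let $a_*(z)$ be the smallest level of a heavy move. For $i=(j,a)$, define
$$\psi_i(z)=\begin{cases}1,& i\text{ light at }z,\\[2pt] \dfrac{e}{N_a(z)}\,1\{a\le a_*(z)+1\},& i\text{ heavy at }z.\end{cases}$$
The light moves contribute at most one to the following sum, and the heavy moves contribute at most $e$ at each of two levels:
$$\sum_iK_i(z,E)\,\psi_i(z)\le1+2e.\tag{5}$$

Let $\Omega$ be the event that, whenever $i'$ is heavy at $H_i$, some draw for $(i,i')$ lands in $E$. Conditional on $X$ and the hubs, $\Omega$ fails with probability at most $(kL)^2e^{-\nu/(kL)}\le1/L$.

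Suppose that $X\in E$, that $\Omega$ holds, and that $\widehat r>r$. The set $G$ is convex and contains $0$, so it contains some $g$ with $\max_jg_j=r$. Put
$$s_j=\frac{e^{Lg_j/T}}{\sum_{l}e^{Lg_l/T}},\qquad J=\Big\{j:g_j\ge r-\frac{2T\log k}L\Big\}.$$
Outside $J$ we have $s_j\le k^{-2}$, so $\sum_{j\in J}s_j\ge1/2$.

We claim that $s_j\le\psi_i(H_i)$ for every $i=(j,a)$ with $j\in J$. This is clear if $i$ is light at $H_i$, so suppose it is heavy. Every $(j',a')$ that is heavy at $H_i$ satisfies $ag_j-a'g_{j'}\le T$. This has two consequences.

- Since $g_{j'}\le r$ and $a\le2L$, we get $(a-a')r\le T+4T\log k=r$. Thus $a\le a_*(H_i)+1$.
- When $a'=a$, we get $g_{j'}\ge g_j-T/L$, so $s_{j'}\ge s_j/e$. Summing over these $j'$ gives $s_j\le e/N_a(H_i)$.

This proves the claim. Summing it over $j\in J$ and the $L$ levels gives $\sum_i\psi_i(H_i)\ge L/2$. By Assumption 1 and (5),
$$P(X\in E,\ \Omega,\ \widehat r>r)\le\frac2L\sum_i\int\ell_i(z)K_i(z,E)\psi_i(z)\,Q(dz)\le\frac{4(1+2e)}L\le\frac{26}L.$$
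Divide by $p$ and add the conditional probability that $\Omega$ fails. ∎

### A.3 Proofs of the corollaries

**Corollary 1.** Take $Q=N(\mu,I_d)$ and
$$\ell_{(j,a)}(z)=\frac{\varphi_\mu(z+ahv_j)}{\varphi_\mu(z)},\qquad g_j^*=h\langle v_j,X-\mu\rangle .$$
Part 1 of Assumption 1 is a change of variables. Since $ah\le\rho$, the quantity in part 2 is at most $3\rho^2/2$. Since $\ell_i(z)\le e^{\rho\|z-\mu\|}$, part 3 follows from (1). Finally $\max_jg_j^*=h\|X-\mu\|$, so Theorem 2 applies. ∎

**Corollary 2.** If the claimed bound is at least one, report $\widehat R=1$. Otherwise set
$$t_0=\min\Big\{\frac m8,\ \frac12\sqrt{\frac n{\log k}}\Big\},\qquad\tau=\Big\lfloor\frac{t_0}{2L}\Big\rfloor,\qquad t=2L\tau .$$
In this case $t_0>8Lr$, so $\tau\ge t_0/(4L)$ and $\tau\ge1$. Let $u_j=(1+f_j)/2\in[1/2,1]$, $\theta_j=Pu_j$ and $\widehat\theta_j=P_nu_j$.

*The moves.* For $i=(j,a)$, put $s=a\tau\le t$. Form $H_i$ by adding to $X$ a total of $s$ independent points with law $u_jP/\theta_j$ and $t-s$ points with law $P$, and permuting the result uniformly. The unbiased points are taken from the first $t$ holdout observations. The biased points are obtained from the remaining ones by accepting each with probability $u_j$. For now, imagine that the holdout is infinite.

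The kernel $K_i$ deletes an ordered $s$-tuple, chosen with probability proportional to the product of its values of $u_j$. It then deletes $t-s$ uniformly chosen points and returns the rest in random order. Let $U_i(z)$ be the average of that product over ordered $s$-tuples of distinct positions in $z$. Bayes' rule for the permutation gives part 1 of Assumption 1, with
$$Q=P^{n+t},\qquad\ell_i(z)=U_i(z)/\theta_j^{\,s}.$$

*Part 2.* Take $g_j^*=\tau\log(\theta_j/\widehat\theta_j)$. Write $U_{i'}(H_i)$ as the expected product in $s'=a'\tau$ successive draws without replacement. Before each draw, at least $n$ points remain, and their values of $u_{j'}-\widehat\theta_{j'}$ sum to at most $t$ in absolute value. The conditional mean of each factor therefore lies between $\widehat\theta_{j'}(1-2t/n)$ and $\widehat\theta_{j'}(1+2t/n)$. Since $2\le t\le t_0$, we have $2t/n\le1/2$. Hence
$$|\log U_{i'}(H_i)-s'\log\widehat\theta_{j'}|\le\frac{4t^2}n\le\frac1{\log k}\le2,$$
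which is part 2.

*Part 3.* Let $\bar u_j(z)$ be the mean of $u_j$ on $z$, and let $\Delta=\max_j(\bar u_j-\theta_j)_+$. Maclaurin's inequality gives $U_i\le\bar u_j^{\,s}$, so $\max_i\ell_i\le e^{2t\Delta}$. With $\lambda=\sqrt{32n\log k}$, Hoeffding's lemma gives $\int e^{\lambda\Delta}dQ\le1+k^2\le k^3$. By Jensen's inequality,
$$\int e^{2t\Delta}\,dQ\le k^{6t/\lambda}\le e^{3/\sqrt{32}}<2.$$

*The intervals.* If $g^*\in G$, then $\theta_j-\widehat\theta_j\le\widehat r/\tau$ for all $j$. The family is closed under $f\mapsto1-f$, so $\widehat R=2\widehat r/\tau$ gives two-sided coverage. When $\widehat r\le r$, this radius is at most $8Lr/t_0$, which is at most the claimed bound.

If the actual holdout runs out while a hub is being formed, report $\widehat R=1$. This preserves coverage. Each acceptance probability averages at least $1/2$, and $t\le m/8$. By Hoeffding's inequality, the holdout runs out with probability at most $kLe^{-m/6}$, independently of $X$. This is at most $1/L$, because $m>64Lr\ge128\log(kL)$. ∎

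### A.4 Technical lemmas

The lower bounds use a mixture argument of Le Cam's type, on events chosen as level sets of a likelihood ratio.

**Lemma 2.** *Let $q=\sum_i\omega_i\varphi_{\mu_i}$ be a finite positive combination, and let $q_0$ be a probability density. Suppose $c\le q/q_0\le2c$ on $E$ for some $c>0$. If $X$ has density proportional to $q_01_E$, a conditionally valid region misses all the $\mu_i$ with probability at most $2\alpha$.*

*Proof.* Let $\chi(x)$ be the probability of missing all the $\mu_i$ when $X=x$. Validity gives $\int_E\chi\varphi_{\mu_i}\le\alpha\int_E\varphi_{\mu_i}$ for each $i$. Therefore
$$c\int_E\chi q_0\le\int_E\chi q\le\alpha\int_Eq\le2c\alpha\int_Eq_0.\qquad∎$$

The next lemma is an elementary form of the low-temperature behavior of the random energy model (Derrida, 1981).

**Lemma 3.** *Let $U_1,\dots,U_n$ be i.i.d. with density $f$. Suppose that, for some $t$ and $\lambda>0$:*

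- *$f(u)\le f(t)e^{-\lambda(u-t)}$ for all $u$;*
- *$f\ge e^{-2}f(t)$ on $[t,t+1/\lambda]$;*
- *$1/4\le nf(t)/\lambda\le1/2$.*

*Then for every $\beta\ge2\lambda$,*
$$P\Big(0\le\log\sum_ie^{\beta(U_i-t)}\le\frac{2\beta}\lambda\Big)\ge\frac1{120}.$$

*Proof.* A given $U_i$ lies in $[t,t+1/\lambda]$ with probability at least $1/(4e^2n)$. Some other variable exceeds $t$ with probability at most $nf(t)/\lambda\le1/2$. The terms from the other variables that are below $t$ have total expectation at most $nf(t)/(\beta-\lambda)\le1/2$. So with probability at least $1/4$, all the other variables are below $t$ and their terms sum to at most $2$.

These events are disjoint for different $i$, so their union has probability at least $1/(16e^2)>1/120$. On the union, the sum lies between $1$ and $e^{\beta/\lambda}+2\le e^{2\beta/\lambda}$. ∎

### A.5 Proofs of Proposition 1 and Theorem 3

**Proposition 1.** Under $\mu=0$, each coordinate falls in the window with a probability $\pi_d\in[0.098/d,\,0.1/d]$. Thus $P_0(E)\ge0.09$. Given $E$, exactly one coordinate falls in the window with probability at least $(1-\pi_d)^{d-1}\ge0.9$.

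Suppose this coordinate is $j$, and condition on $X_{-j}$. Then $X_j$ is a Gaussian truncated to the window. The likelihood ratio between $\mu_j=2d$ and $\mu_j=0$ varies over the window by a factor $e^{1/2}<2$. By validity at $0$ and Lemma 2 in dimension one, $I_j$ contains both values with probability at least $1-3\alpha$. ∎

**Theorem 3(a).** The construction is related to Nazarov's (2003) polytopes of large Gaussian perimeter. Let $t$ solve $d\varphi(t)/t=1/2$, where $\varphi$ is now univariate. Then $t\ge1$ and $t^2\ge(\log d)/2$. Put $R=t/(500p_0)\ge2t$.

Lemma 3 applies with $n=d$, $\lambda=t$ and $\beta=R$. It shows that, under $\mu=0$, the variable $W=\log\sum_je^{RX_j}$ lies in a fixed interval of length $2R/t$ with probability at least $1/120$. Cover this interval by at most $4R/t$ intervals of length $\log2$. One of them contains $W$ with probability at least $t/(480R)\ge p_0$. Let $E$ be the event that it does.

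Apply Lemma 2 with $q=\sum_j\varphi_{Re_j}$ and $q_0=\varphi_0$, whose ratio is proportional to $e^W$. With conditional probability at least $1-3\alpha$, the region contains both $0$ and some $Re_j$. Finally, $R\ge\sqrt{\log d}/(750p_0)$. ∎

**Theorem 3(b).** Take a unit vector $v\in V$, and let $S(x)=\lfloor R\langle v,x\rangle/\log2\rfloor$. Then $D\le2+2R\rho/\log2\le3R/w$. On each selection event, $\varphi_{Rv}/\varphi_0$ varies by at most a factor two. By Lemma 2, the region contains $0$ and $Rv$ with probability at least $1-3\alpha$, and $\|Rv\|=R$. ∎

**Theorem 3(c).** Let $q_0$ be the density of $N(0,2I_d)$, which is the marginal density of $X$ when $\mu\sim N(0,I_d)$. Draw $\mu_1,\dots,\mu_n$ independently and uniformly from the sphere of radius $2\sqrt d$, and put $q=\sum_i\varphi_{\mu_i}$. The number $n$ is chosen below.

Given $X\sim q_0$, the cosines $U_i$ between $X$ and $\mu_i$ are i.i.d. with the log-concave density $f(u)\propto(1-u^2)^{(d-3)/2}$. Set
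$$t=\frac1{\sqrt8},\qquad\lambda=\frac{(d-3)t}{1-t^2},\qquad n=\Big\lfloor\frac\lambda{2f(t)}\Big\rfloor,\qquad\beta=2\sqrt d\,|X|.$$
Here $-\lambda$ is the slope of $\log f$ at $t$, the ratio $f(t+1/\lambda)/f(t)$ tends to $e^{-1}$, and $f(t)\to0$. So the hypotheses of Lemma 3 hold for large $d$. Completing the square gives
$$\log\frac{q(X)}{q_0(X)}=C_d-\frac{(|X|-\sqrt{2d})^2}4+\log\sum_ie^{\beta(U_i-t)}$$
for a constant $C_d$.

We have $\mathbb E(|X|-\sqrt{2d})^2\le\mathbb E(|X|^2-2d)^2/(2d)=4$. Thus $\big||X|-\sqrt{2d}\big|\le3$ with probability at least $5/9$. On this event $\beta/\lambda\to7$ uniformly, so $2\le\beta/\lambda\le8$ for large $d$. By Lemma 3, the log ratio lies in $C_d+[-9/4,16]$ with probability at least $1/216$.

Fix points $\mu_i$ for which this bound holds over $X$ alone. Cover the range by 27 intervals of length $\log2$. One of them defines an event $E$ with $\int_Eq_0\ge1/5832$, on which $q/q_0$ varies by at most a factor two.

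Now draw $\mu\sim N(0,I_d)$ and $X\sim N(\mu,I_d)$, and condition on $X\in E$. A valid interval contains $|\mu|^2$ with probability at least $1-\alpha$. By Lemma 2, it contains $|\mu_i|^2=4d$ with probability at least $1-2\alpha$. Under the same conditioning,
$$P\big(P_\mu(E)<10^{-5}\big)\le0.06,\qquad P\big(|\mu|^2>2d\big)\le5832\cdot\frac2d .$$
For large $d$, therefore, with probability greater than $1/2$ we have $P_\mu(E)\ge10^{-5}$, $|\mu|^2\le2d$, and an interval of length at least $2d$. Averaging over $\mu$ yields the required $\mu_0$. ∎
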